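\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Del}{\Delta}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Random forests on every graph are negatively associated\\ at large edge weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\begin{abstract}
The arboreal gas on a graph gives each forest $F$ probability
proportional to $\beta^{|F|}$. We prove that it is negatively
associated on every finite graph once $\beta$ is large enough. For a
graph with $m$ edges, $\beta\ge4^m$ suffices. This settles the
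large-$\beta$ case of the negative correlation conjecture of Kahn,
Grimmett and Winkler, and of its strengthening to arbitrary increasing
events. Huang had proved it for two adjacent edges. The result does
not follow from the spanning-tree case by continuity, because the
Rayleigh difference of the forest polynomial can vanish to arbitrarily
high order in $1/\beta$. We show that its first nonzero coefficient is
always an explicit sum of squares. A rigidity lemma for spanning trees
then extends the inequality from edges to increasing events. The
conjecture for all $\beta$ is not settled here.

\medskip
\noindent\textbf{Keywords:} Random forest; arboreal gas; Rayleigh
inequality; negative association

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 60C05, 05B35, 05C31, 82B20.
\end{abstract}

\section{Introduction}\label{sec:intro}
Graphs are finite throughout and may have loops and parallel edges. For
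electrical networks we follow Lyons and Peres~\cite{LP}. Let $G=(V,E)$
be a graph with positive edge weights $w=(w_g:g\in E)$. A \emph{forest}
is a set $F\subseteq E$ containing no cycle. We write $k(F)$ for the
number of components of $(V,F)$ and put $w^F=\prod_{g\in F}w_g$. Two
distinct edges belong to the same \emph{block} if some cycle contains
both, so the blocks partition $E$. Identifying one vertex from each
component does not change the forests, and we therefore assume that
$G$ is connected.

For $\beta>0$, the \emph{arboreal gas} $\mu_\beta$ gives each forest
$F$ probability proportional to $\beta^{|F|}w^F$. When $\beta$ and all
the weights equal one, it is the uniform measure on forests. Put
$\lambda=1/\beta$ and
\[
 Z(\lambda,w)=\sum_{F\text{ a forest}}\lambda^{k(F)-1}w^F,
\]
so that $\mu_\beta(F)=\lambda^{k(F)-1}w^F/Z$. At $\lambda=0$ this is
the spanning-tree polynomial. Thus $\mu_\beta$ tends, as
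$\beta\to\infty$, to the weighted spanning-tree measure, which we
denote by $\tau$.

For distinct edges $e,f$, the \emph{Rayleigh difference} of $Z$ is
\[
 \Del_{e,f}Z=(\partial_eZ)(\partial_fZ)-Z\,\partial_e\partial_fZ,
 \qquad \partial_e=\partial/\partial w_e .
\]
Let $\xi_g$ be the indicator that $g\in F$. Under $\mu_\beta$ we have
\begin{equation}\label{cov}
 \Cov(\xi_e,\xi_f)=-\frac{w_ew_f}{Z^2}\,\Del_{e,f}Z .
\end{equation}
Hence $e$ and $f$ are negatively correlated exactly when
$\Del_{e,f}Z\ge0$.

An event $A$, regarded as a family of subsets of $E$, is
\emph{increasing} if it is closed under adding edges. We identify
events with their indicators. A measure is \emph{negatively associated}
if $\Cov(A,B)\le0$ whenever $A$ and $B$ are increasing and depend on
disjoint sets of edges. Feder and Mihail~\cite{FM} proved that $\tau$
has this property. For forests, negative correlation of two edges was
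conjectured by Kahn~\cite[Conjecture~10.11]{K} and by Grimmett and
Winkler~\cite{GW}. For the stronger form below, see Pemantle~\cite{P},
Grimmett~\cite[Section~3.9]{G}, and Kahn and Neiman~\cite{KN}.

\begin{conjecture}\label{conj}
For every weighted graph and every $\beta>0$, distinct edges are
negatively correlated under $\mu_\beta$. More strongly, $\mu_\beta$ is
negatively associated.
\end{conjecture}

The pairwise statement holds for series--parallel graphs~\cite{SW,W}.
For the uniform measure on complete graphs, it was proved in large
orders by Stark~\cite{St} and in all orders by Gupta~\cite{Gu}. On a
general graph, Br\"and\'en and Huh~\cite{BH} obtained the bound
$\mu_\beta(e,f\in F)\le2\mu_\beta(e\in F)\mu_\beta(f\in F)$. Further
recent results on pairs of edges, for forests and for the
random-cluster model, are due to \c{C}i\c{c}eksiz and
Ravichandran~\cite{CR} and to Tang and Zhang~\cite{TZ,TZ2}.
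Huang~\cite{H} proved that, on each fixed graph, \emph{adjacent} edges
are negatively correlated when $\beta$ is large. To our knowledge, the
corresponding case of Conjecture~\ref{conj} has remained open.

\begin{problem}\label{problem}
Does Conjecture~\ref{conj} hold on each graph for all sufficiently
large $\beta$?
\end{problem}

We answer this affirmatively, for both forms of the conjecture.

\begin{theorem}\label{main}
For every weighted graph $G$ there is a number $\beta_0$ such that
$\mu_\beta$ is negatively associated for all $\beta\ge\beta_0$, and
remains so after conditioning on the states of any set of edges. If
all weights equal one, we may take $\beta_0=4^{|E|}$. Moreover, if
$e$ and $f$ are distinct edges of the same block, then
\[
 \Del_{e,f}Z=C\lambda^k+O(\lambda^{k+1})
\]
for some $C>0$ and some integer $k$ with $0\le k\le|V|-2$.
\end{theorem}

In particular, replace every edge of a graph by $t\ge4^{|E|}$ parallel
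copies. Then distinct edges of the uniform forest of the resulting
multigraph are negatively correlated. Since $\beta_0$ depends on the
graph, the theorem does not settle Conjecture~\ref{conj} itself.

The difficulty in Problem~\ref{problem} lies in the equality cases for
spanning trees. The constant term of $\Del_{e,f}Z$ is the square of a
transfer current, and this vanishes in any balanced Wheatstone bridge.
For two disjoint edges of $K_4$ with unit weights,
\begin{equation}\label{K4}
 \Del_{e,f}Z=(8+5\lambda+\lambda^2)^2
 -(16+15\lambda+6\lambda^2+\lambda^3)(4+\lambda)=4\lambda+2\lambda^2 .
\end{equation}
We will see that every value of $k$ occurs, so no expansion to a fixed
order can decide the sign. The restriction to graphs is also needed.
The matroid $S_8$ has a positively correlated pair for bases~\cite{CW},
and hence for independent sets at large $\beta$.

Our decomposition resembles one of Zhao and Zhou~\cite{ZZ}. For simple
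matroids of rank three, they compare the Rayleigh difference for
spanning sets with the one for bases, and control the correction by
positively weighted squares of $2\times2$ determinants. Wagner~\cite{W}
had proposed a sum-of-squares formula for forests; see also
Erickson~\cite{E}. Here the correction to the spanning-tree term is a
weighted sum of squares of $2\times2$ determinants of potentials. It
has the same form as the term it corrects, so the step can be repeated
until a nonzero coefficient appears. We compute with the Grassmann
representation of forests and its supersymmetry, due to Caracciolo,
Jacobsen, Saleur, Sokal and Sportiello~\cite{CJSSS,CSS}. The final
induction is that of Feder and Mihail.

Section~\ref{sec:prelim} collects the known results that we need and
proves the decomposition into squares. Section~\ref{sec:proof} iterates
it to treat pairs of edges, and then passes to increasing events.

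\section{Preliminaries and a decomposition into squares}\label{sec:prelim}
Let $\Lambda$ be the weighted Laplacian of $G$, so that
$(\Lambda h)(u)=\sum_{g=uv}w_g(h(u)-h(v))$. Fix a vertex $c$. A
\emph{charge on} $X\subseteq V$ is a vector $\rho\in\R^V$ that is
supported on $X$ and has coordinate sum zero. Its \emph{potential} is
the unique $\varphi\in\R^V$ with $\Lambda\varphi=\rho$ and
$\varphi(c)=0$. We write $\delta_v$ for the unit vector at $v$.

We need three known results. The first is the principal-minor form of
the matrix-tree theorem.

\begin{theorem}[\cite{Ch}]\label{matrixtree}
For $U\subseteq V$, the determinant of $\Lambda$ with the rows and
columns in $U$ deleted equals $\sum_Fw^F$, the sum being over the
forests in which each component contains exactly one vertex of $U$.
\end{theorem}

\begin{theorem}[{\cite[Chapters~2 and~4]{LP}}]\label{kirchhoff}
The expectation of $\xi_g$ under $\tau$ is $w_g$ times the effective
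resistance between the ends of $g$. This resistance does not decrease
when edges are deleted. If $e=ab$ and $f=cd$ are distinct edges and
$\varphi$ is the potential of $\delta_d-\delta_c$, then
$\Cov_\tau(\xi_e,\xi_f)=-w_ew_f(\varphi(a)-\varphi(b))^2$.
\end{theorem}

\begin{theorem}[\cite{FM}; see also {\cite[Chapter~4]{LP}}]\label{fm}
For every graph and all positive weights, $\tau$ is negatively
associated.
\end{theorem}

Conditioning $\tau$ or $\mu_\beta$ on the states of some edges gives the
corresponding measure on a minor. We also use the identity
\begin{equation}\label{total}
 \Cov(A,B)=\Ex\bigl[\Cov(A,B\mid\xi_e)\bigr]
 +\frac{\Cov(A,\xi_e)\Cov(B,\xi_e)}{\Var\xi_e},
\end{equation}
which holds whenever $\Var\xi_e>0$.

For the rest of this section, $G$ has no loops. We work in the
Grassmann algebra over $\R[[\lambda]]$ with anticommuting generators
$\psi_v,\bar\psi_v$ for $v\in V$. Even elements are central. An element
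is \emph{supported on} $X$ if it involves only generators indexed by
$X$. We write $O^0$ and $O^1$ for the coefficients of $\lambda^0$ and
$\lambda^1$ in $O$. For $\rho\in\R^V$ and distinct $u,v\in V$, put
\[
 \psi(\rho)=\sum_z\rho(z)\psi_z,\qquad
 N(\rho)=\bar\psi(\rho)\psi(\rho),\qquad
 n_v=\bar\psi_v\psi_v,
\]
\[
 y_{uv}=N(\delta_u-\delta_v)-\lambda n_un_v .
\]
For an edge $g=uv$, write $y_g=y_{uv}$. Since
$N(\delta_u-\delta_v)n_un_v=0$, we have $y_g^2=0$ and
\begin{equation}\label{factor}
 1+w_gy_g=e^{w_gN(\delta_u-\delta_v)}(1-\lambda w_gn_un_v).
\end{equation}

Let $\int_v=\partial_{\psi_v}\partial_{\bar\psi_v}$ be the Berezin
integral, so that $\int_vn_v=1$, and let $\int_L=\prod_{v\in L}\int_v$.
Recall that $\int_Le^{\bar\psi M\psi}=\det M$ for a matrix $M$ indexed
by $L$. If $M$ is symmetric and invertible, then the normalized
integral of $\bar\psi_u\psi_v$ against this weight is $(M^{-1})_{uv}$,
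and higher moments are given by Wick's rule. For $L\subseteq V$, define
\[
 \omega_L=\prod_{v\in L}(1+\lambda n_v)
 \prod_{g\text{ meeting }L}(1+w_gy_g).
\]

The following is a rooted version of the formula of~\cite{CJSSS}:
\begin{equation}\label{representation}
 Z=\int_Vn_c\,\omega_V .
\end{equation}
To verify it, expand the factors $1+\lambda n_v$ and
$1-\lambda w_gn_un_v$ and apply Theorem~\ref{matrixtree}. The result is
a sum over forests in which every component not containing $c$ is
marked, either at a vertex with weight $\lambda$ or at an edge with
weight $-\lambda$. A tree has one more vertex than it has edges, so its
markings have total weight $\lambda$. This gives \eqref{representation}.

For even elements $O$ and $O'$, put
\[
 \langle O\rangle=Z^{-1}\int_Vn_c\,\omega_VO,\qquad
 \langle O;O'\rangle=\langle OO'\rangle-\langle O\rangle\langle O'\rangle .
\]
Since $y_g^2=0$, we have $\partial_g\omega_V=y_g\omega_V$. Therefore
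\begin{equation}\label{delta}
 \Del_{e,f}Z=-Z^2\langle y_e;y_f\rangle .
\end{equation}
If $\rho,\rho'$ are charges and $\varphi$ is the potential of $\rho$,
then Wick's rule gives
\begin{equation}\label{wick}
 \langle N(\rho);N(\rho')\rangle=-(\rho'\cdot\varphi)^2+O(\lambda).
\end{equation}

Let $L\subseteq V\setminus\{c\}$, and let $\partial L$ be the set of
vertices outside $L$ that have a neighbour in $L$. The restriction
$\Lambda_L$ of $\Lambda$ to $L\times L$ is positive definite. Hence
$\int_L\omega_L$ is invertible, and we can define
\[
 \Ex_L[O]=\frac{\int_L\omega_LO}{\int_L\omega_L}.
\]
If $O$ is supported on $X$, then $\Ex_L[O]$ is supported on
$(X\cup\partial L)\setminus L$. Integrating over $L$ first shows that
\begin{equation}\label{tower}
 \langle O;O'\rangle=\langle\Ex_L[O];O'\rangle
 \qquad\text{when $O'$ is supported on $V\setminus L$.}
\end{equation}

We next recall the supersymmetry from~\cite{CJSSS,CSS}. Call an even
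element \emph{invariant} if it is annihilated by both of the odd
derivations
\[
 D=\sum_v(1-\lambda n_v)\partial_{\psi_v},\qquad
 \bar D=\sum_v(1-\lambda n_v)\partial_{\bar\psi_v}.
\]

\begin{lemma}\label{invariant}
Each $y_{uv}$ is invariant. If $O$ is invariant and supported on $X$,
then $\Ex_L[O]$ is invariant, and $O^0$ is a polynomial in the
differences $\psi_u-\psi_v$ and $\bar\psi_u-\bar\psi_v$ with $u,v\in X$.
\end{lemma}
\begin{proof}
We have
\[
 (1-\lambda n_u)\partial_{\psi_u}y_{uv}
 =\bar\psi_v-\bar\psi_u+\lambda(\bar\psi_un_v-\bar\psi_vn_u).
\]
This is antisymmetric in $u$ and $v$, so $Dy_{uv}=0$. The calculation
for $\bar D$ is the same.

Products and inverses of invariant elements are invariant. The map
$O\mapsto\int_v(1+\lambda n_v)O$ commutes with the terms of $D$ indexed
by vertices other than $v$. It kills the image of the remaining term,
because $(1+\lambda n_v)(1-\lambda n_v)=1$ and
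$\int_v\partial_{\psi_v}=0$, and its own image is killed by that term.
The same holds for $\bar D$. Thus this map preserves invariance, and so
does $\Ex_L$.

Finally, $O^0$ is annihilated by $\sum_v\partial_{\psi_v}$ and
$\sum_v\partial_{\bar\psi_v}$. Fix $x\in X$, and take $\psi_x$ and the
differences $\psi_v-\psi_x$ as new generators. Then
$\sum_v\partial_{\psi_v}$ becomes the derivative with respect to
$\psi_x$, so $O^0$ involves only the differences. The same argument
applies to the barred generators.
\end{proof}

Let $\chi=(\chi_v:v\in V)$ be the harmonic extension into $L$ of the
generators outside $L$. That is, $\chi_v=\psi_v$ for $v\notin L$, and
$(\Lambda\chi)_v=0$ for $v\in L$. For $v\in L$, the element $\chi_v$ is
a linear combination of the $\psi_z$ with $z\in\partial L$, and its
coefficients sum to one. Define $\bar\chi$ in the same way. We can now
state the decomposition.

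\begin{lemma}\label{squares}
Let $X\subseteq V$ be nonempty and let $L\subseteq V\setminus\{c\}$.
Suppose that the potential of every charge on $X$ vanishes outside $L$.
Let $O$ be invariant and supported on $X$, with $O^0=\sum_iN(\rho_i)$,
where the $\rho_i$ are charges on $X$ with potentials $\varphi_i$. Fix
$x\in X$, and put $\eta_v=\chi_v-\chi_x$ and
$\bar\eta_v=\bar\chi_v-\bar\chi_x$. Then $\eta_v=\bar\eta_v=0$ for
$v\in X$, and
\[
 \Ex_L[O]=\kappa+\lambda\widetilde O,
\]
where $\kappa\in\R[[\lambda]]$, the element $\widetilde O$ is invariant
and supported on $(X\cup\partial L)\setminus L$, and
\begin{equation}\label{sos}
 \widetilde O^{\,0}=\sum_i\sum_{g=uv\in E}w_g
 \bigl(\varphi_i(u)\bar\eta_v-\varphi_i(v)\bar\eta_u\bigr)
 \bigl(\varphi_i(u)\eta_v-\varphi_i(v)\eta_u\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho$ be a charge on $X$, with potential $\varphi$. Since
$\varphi$ vanishes outside $L$ and $\Lambda\chi$ vanishes on $L$,
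\begin{equation}\label{reciprocity}
 \chi(\rho)=\sum_v(\Lambda\varphi)(v)\chi_v
 =\sum_v\varphi(v)(\Lambda\chi)_v=0 .
\end{equation}
Taking $\rho=\delta_v-\delta_x$ gives $\eta_v=0$ for $v\in X$.
Likewise $\bar\chi(\rho)=0$ and $\bar\eta_v=0$. Let $\Gamma$ be
$\Lambda_L^{-1}$, extended by zero to $V\times V$. The hypothesis on
$\varphi$ also gives $\varphi=\Gamma\rho$.

Write $\psi=\chi+\zeta$ and $\bar\psi=\bar\chi+\bar\zeta$, where $\zeta$
and $\bar\zeta$ vanish outside $L$. By harmonicity, $\omega_L^0$ equals
$e^{\bar\zeta\Lambda_L\zeta}$ times a factor not involving $\zeta$ or
$\bar\zeta$. Let $\Ex^0$ denote normalized integration against this
weight, and let $\Cov^0$ be the corresponding covariance. By
\eqref{factor},
\[
 \omega_L=\omega_L^0\bigl(1+\lambda H+O(\lambda^2)\bigr),\qquad
 H=\sum_{v\in L}n_v-\sum_{g=uv\text{ meeting }L}w_gn_un_v .
\]
Consequently
\begin{equation}\label{expansion}
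 \Ex_L[O]=\Ex^0[O^0]+\lambda J+O(\lambda^2),\qquad
 J=\Ex^0[O^1]+\sum_i\Cov^0(N(\rho_i),H).
\end{equation}

By \eqref{reciprocity}, $N(\rho)=\bar\zeta(\rho)\zeta(\rho)$. Hence
$\Ex^0[O^0]$ is a real number. By Lemma~\ref{invariant}, the element
$(\Ex_L[O]-\Ex^0[O^0])/\lambda$ is invariant. Its constant term $J$ is
therefore a polynomial in differences of generators.

We now compute the covariances in \eqref{expansion}. Wick's rule gives
$\Ex^0[n_v]=\Gamma_{vv}+\bar\chi_v\chi_v$ and
\begin{equation}\label{quartic}
\begin{split}
 \Ex^0[n_un_v]={}&\Gamma_{uu}\Gamma_{vv}-\Gamma_{uv}^2
 +\bar\chi_u\chi_u\bar\chi_v\chi_v\\
 &+\Gamma_{uu}\bar\chi_v\chi_v+\Gamma_{vv}\bar\chi_u\chi_u
 -\Gamma_{uv}(\bar\chi_u\chi_v+\bar\chi_v\chi_u).
\end{split}
\end{equation}
The covariance $\Cov^0(N(\rho),H)$ is the derivative at $t=0$ of the
mean of $H$ when the weight is multiplied by
$e^{t\bar\zeta(\rho)\zeta(\rho)}$. This multiplication leaves $\chi$
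unchanged and replaces $\Gamma$ by
$\Gamma-t\varphi\varphi^{\mathsf T}+O(t^2)$. Differentiating
\eqref{quartic}, we find that $\Cov^0(N(\rho),H)$ is a real number plus
\begin{equation}\label{chi-squares}
 \sum_{g=uv\in E}w_g
 \bigl(\varphi(u)\bar\chi_v-\varphi(v)\bar\chi_u\bigr)
 \bigl(\varphi(u)\chi_v-\varphi(v)\chi_u\bigr).
\end{equation}
The sum may run over all edges, since those not meeting $L$ contribute
zero.

It remains to deal with $\Ex^0[O^1]$, which is a real polynomial in
the $\chi_v$ and $\bar\chi_v$ with $v\in X$. For every $z\notin L$,
substitute $\psi_z-\chi_x$ for $\psi_z$ and $\bar\psi_z-\bar\chi_x$ for
$\bar\psi_z$. This substitution fixes all differences of generators, so
it fixes $J$. It sends $\chi_v$ to $\eta_v$ and $\bar\chi_v$ to
$\bar\eta_v$. Since these vanish for $v\in X$, it sends $\Ex^0[O^1]$ to
a real number. By \eqref{chi-squares}, $J$ is thus a real number plus
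the right side of \eqref{sos}. Absorbing this number into $\kappa$
completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We begin with pairs of edges. Call an invariant element $O$
\emph{positive on} $X$ if it is supported on $X$ and
$O^0=\sum_iN(\rho_i)$, where the $\rho_i$ are charges on $X$ that span
the space of all charges on $X$.

\begin{proposition}\label{pairs}
If $e$ and $f$ lie in different blocks, then $\Del_{e,f}Z=0$. If they
are distinct edges of one block, then
$\Del_{e,f}Z=C\lambda^k+O(\lambda^{k+1})$ with $C>0$ and
$0\le k\le|V|-2$.
\end{proposition}
\begin{proof}
The polynomial $Z$ is the product of the corresponding polynomials of
the blocks, each of which has a positive constant term. This proves the
first assertion. For the second, it allows us to assume that $G$ has a
single block, so that $G$ has no loop and no cut vertex. Write $e=ab$
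and $f=cd$, and use $c$ as the fixed vertex of
Section~\ref{sec:prelim}.

We construct sets $L_j,X_j\subseteq V$ and elements $O_j$ such that:
\begin{enumerate}
\item[(i)] $c,d\notin L_j$ and $|L_j|\ge j$;
\item[(ii)] $\partial L_j\subseteq X_j\subseteq V\setminus L_j$ and $|X_j|\ge2$;
\item[(iii)] $O_j$ is positive on $X_j$;
\item[(iv)] $\langle y_e;y_f\rangle=\lambda^j\langle O_j;y_f\rangle$.
\end{enumerate}
These hold for $j=0$ with $L_0=\varnothing$, $X_0=\{a,b\}$ and
$O_0=y_e$.

Suppose that they hold for $j$. Write $O_j^0=\sum_iN(\rho_i)$ as in the
definition of positivity, and let $\varphi_i$ be the potential of
$\rho_i$. If $\varphi_i(d)\ne0$ for some $i$, we stop. By
\eqref{delta}, \eqref{wick} and (iv),
\begin{equation}\label{leading}
 \Del_{e,f}Z=Z(0,w)^2\Bigl(\sum_i\varphi_i(d)^2\Bigr)\lambda^j
 +O(\lambda^{j+1}),
\end{equation}
and the proposition holds with $k=j$, since $j\le|V|-2$ by (i).

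Otherwise every $\varphi_i$ vanishes at both $c$ and $d$. Let $P$ be
the union of the supports of the $\varphi_i$, and put
\[
 L_{j+1}=L_j\cup P,\qquad
 X_{j+1}=(X_j\cup\partial L_{j+1})\setminus L_{j+1}.
\]
The $\rho_i$ span the charges on $X_j$, so the potential of every such
charge vanishes outside $P$. For distinct $x,x'\in X_j$, the potential
of $\delta_x-\delta_{x'}$ takes different values at $x$ and $x'$. Hence
$P$ meets $X_j$, which is disjoint from $L_j$. This proves (i) for
$j+1$. The set $L_{j+1}$ is nonempty and misses at least two vertices.
Since $G$ has no cut vertex, $|\partial L_{j+1}|\ge2$. This proves (ii).

Apply Lemma~\ref{squares} to $O_j$, $X_j$ and $L_{j+1}$, and let
$O_{j+1}$ be the element $\widetilde O$ that it provides. The element
$y_f$ is supported outside $L_{j+1}$, and scalars do not contribute to
$\langle\,\cdot\,;y_f\rangle$. By \eqref{tower},
\[
 \langle O_j;y_f\rangle=\lambda\langle O_{j+1};y_f\rangle,
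\]
which proves (iv).

For (iii), note that each linear form
\begin{equation}\label{forms}
 \sqrt{w_g}\,\bigl(\varphi_i(u)\eta_v-\varphi_i(v)\eta_u\bigr),
 \qquad g=uv,
\end{equation}
equals $\psi(\rho')$ for a charge $\rho'$ on $X_{j+1}$. By \eqref{sos},
$O_{j+1}^0$ is the sum of the corresponding elements $N(\rho')$. We
must show that these charges span. Let $z\in X_{j+1}$. If $z\in X_j$,
then $\eta_z=0$. If not, then $z\notin\partial L_j$, so $z$ has a
neighbour $u\in P$. Choose $i$ with $\varphi_i(u)\ne0$. Since
$\varphi_i(z)=0$, the form \eqref{forms} for $i$ and the edge $uz$ is a
nonzero multiple of $\eta_z$. In both cases $\eta_z$ lies in the span of
the forms \eqref{forms}. So does $\eta_z-\eta_{z'}=\psi_z-\psi_{z'}$
for all $z,z'\in X_{j+1}$. This proves (iii).

By (i), the construction stops after at most $|V|-2$ steps.
\end{proof}

For $K_4$ with unit weights, the construction stops after one step,
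with $O_1^0=\frac1{16}N(\delta_d-\delta_c)$. The effective resistance
between $c$ and $d$ is $\frac12$. So \eqref{leading} gives the
coefficient $16^2\cdot\frac1{16}\cdot\frac14=4$, in agreement with
\eqref{K4}. More generally, take vertices $a_0,b_0,\dots,a_k,b_k$ with
$k\ge1$, join both of $a_{j-1},b_{j-1}$ to both of $a_j,b_j$, and add
$e=a_0b_0$ and $f=a_kb_k$, all with unit weights. For $j<k$, symmetry
shows that the potential of $\delta_{a_j}-\delta_{b_j}$ is supported on
$\{a_j,b_j\}$. Thus $\Del_{e,f}Z$ vanishes to order exactly $k$.

To pass to increasing events, we need an edge that is positively
correlated with a given event. For spanning trees, Feder and Mihail use
the fact that $\sum_g\xi_g$ is constant. Their argument gives only a
weak inequality, which need not survive a perturbation. The next lemma
rules out equality.

\begin{lemma}\label{rigid}
Let $K\subseteq E$ contain no block, and let $A$ be an increasing event
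depending only on $K$. If $\Cov_\tau(A,\xi_g)=0$ for every $g\in E$,
then $\tau(A)\in\{0,1\}$.
\end{lemma}
\begin{proof}
Let $T$ have law $\tau$, and let $S\subseteq E$ be maximal such that $A$
is independent of $T\cap S$. It suffices to show that $S=E$, so suppose
otherwise. We will find $e\notin S$ such that
\begin{equation}\label{conditional}
 \Cov_\tau(A,\xi_e\mid T\cap S=\sigma)\le0
\end{equation}
for every $\sigma$ of positive probability. Since $A$ is independent of
$T\cap S$, the average of these conditional covariances is
$\Cov_\tau(A,\xi_e)=0$. They must then all vanish, so $A$ is independent
of $T\cap(S\cup\{e\})$. This contradicts the maximality of $S$.

If some edge $e$ lies outside $S\cup K$, then \eqref{conditional}
follows from Theorem~\ref{fm} applied to a minor. We may therefore
assume that $E\setminus K\subseteq S$. Choose an edge outside $S$. Its
block contains an edge $f=cd\notin K$, and some cycle $Q$ contains both
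edges. Thus $f\in S$ and $Q\not\subseteq S$.

Replace the weights on $S$ by arbitrary positive numbers
$x=(x_g:g\in S)$, keep the other weights, and call the resulting
spanning-tree measure $\tau_x$. The law of $T$ given $T\cap S$ does not
depend on $x$. Hence $A$ is independent of $T\cap S$ under every
$\tau_x$. In particular, $\Cov_{\tau_x}(A,\xi_f)=0$.

Take $x_g=1$ on $(Q\cap S)\setminus\{f\}$ and $x_g=\varepsilon$ on the
rest of $S$, and let $\varepsilon\to0$. The effective resistance between
$c$ and $d$ stays bounded in $G$, because of the path $Q\setminus\{f\}$.
It tends to infinity in the subgraph $(V,S)$, because
$(Q\cap S)\setminus\{f\}$ does not join $c$ to $d$. So for small
$\varepsilon$ the unit current from $c$ to $d$ uses some edge
$e\notin S$. By Theorem~\ref{kirchhoff}, $\Cov_{\tau_x}(\xi_e,\xi_f)$
is a nonpositive rational function of $x$ that is not identically zero.
It is therefore negative for a dense set of $x$.

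For such $x$, apply \eqref{total} with $B=\xi_f$. The left side is zero.
The first term on the right is nonpositive by Theorem~\ref{fm}, since
$f\notin K$. Hence $\Cov_{\tau_x}(A,\xi_e)\le0$, and by continuity this
holds for all positive $x$. On the other hand,
\[
 \Cov_{\tau_x}(A,\xi_e)=\sum_\sigma\tau_x(T\cap S=\sigma)\,
 \Cov_\tau(A,\xi_e\mid T\cap S=\sigma).
\]
Given $\sigma$ of positive probability, put $x_g=t$ on $\sigma$ and
$x_g=1/t$ on $S\setminus\sigma$. As $t\to\infty$, we have
$\tau_x(T\cap S=\sigma)\to1$. This proves \eqref{conditional}.
\end{proof}

\begin{proposition}\label{influence}
Let $K\subseteq E$ contain no block, and let $A$ be an increasing event
depending only on $K$. Suppose that $A$ contains some forest but not
every forest. Then there is an edge $e\in K$ such that
$\Cov_{\mu_\beta}(A,\xi_e)>0$ for all sufficiently large $\beta$.
\end{proposition}
\begin{proof}
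Every forest extends to a spanning tree, so $\tau(A)>0$. Suppose first
that $\tau(A)<1$. The numbers $\Cov_\tau(A,\xi_g)$ sum to zero, and by
Lemma~\ref{rigid} they are not all zero. So one of them is positive,
and by Theorem~\ref{fm} the corresponding edge lies in $K$. The
conclusion follows because $\mu_\beta\to\tau$.

Now suppose that $\tau(A)=1$. Let $j\ge2$ be the least number of
components of a forest outside $A$. As $\beta\to\infty$, the measure
$\mu_\beta(\,\cdot\mid A^c)$ tends to the measure $\nu$ that gives
probability proportional to $w^F$ to each forest $F\notin A$ with $j$
components. We claim that
\begin{equation}\label{outside}
 \Ex_\nu\xi_g\ge\Ex_\tau\xi_g\qquad(g\notin K).
\end{equation}

Condition $\nu$ on the partition of $V$ into the components of $F$.
Both ends of $g$ lie in the same part. Otherwise $F\cup\{g\}$ would be
a forest outside $A$ with fewer than $j$ components. The conditional
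law of $F$ is obtained by taking independent weighted spanning trees of
the subgraphs induced by the parts, and then conditioning on $A^c$. By
Theorem~\ref{kirchhoff}, passing from $G$ to an induced subgraph
containing $g$ does not decrease the probability of $g$. By
Theorem~\ref{fm}, neither does conditioning on $A^c$, which is a
decreasing event that does not depend on $g$. This proves
\eqref{outside}.

The sum of $\Ex_\nu\xi_g-\Ex_\tau\xi_g$ over all edges is $1-j<0$. By
\eqref{outside}, some $e\in K$ satisfies $\Ex_\nu\xi_e<\Ex_\tau\xi_e$.
For all large $\beta$ we then have
$\mu_\beta(e\in F\mid A^c)<\mu_\beta(e\in F)$, which is the required
inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The last assertion is Proposition~\ref{pairs}. By that proposition and
\eqref{cov}, distinct edges are negatively correlated for all large
$\beta$.

We prove negative association by induction on $|E|$. Thus we assume it,
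for large $\beta$, on every minor of $G$ with fewer edges. Let $A$ and
$B$ be increasing events depending on disjoint sets $K$ and $K'$. There
are finitely many such pairs, so it suffices to show that
$\Cov(A,B)\le0$ for large $\beta$. We may assume that neither event is
constant on forests.

Suppose that $K$ contains a block. The restriction of $F$ to this block
is independent of the rest of $F$, and hence of $B$. So $\Cov(A,B)$ is
the average of the covariances conditional on this restriction. These
are nonpositive by induction.

Otherwise Proposition~\ref{influence} gives $e\in K$ with
$\Cov(A,\xi_e)>0$ for large $\beta$. The first term on the right of
\eqref{total} is nonpositive by induction. It therefore suffices to
show that $\Cov(B,\xi_e)\le0$. If $B=\xi_f$ for an edge $f$, this is
the pairwise inequality. So the result holds on $G$ whenever one of the
two events is the presence of a single edge. Applying this special case
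to $B$ and $\xi_e$ gives $\Cov(B,\xi_e)\le0$ in general, and completes
the induction.

Conditioning on the states of edges gives the arboreal gas on a minor.
There are finitely many minors, so a single $\beta_0$ serves for all of
them.

Finally, suppose that all weights equal one. For $A$ and $B$ as above,
\[
 -Z^2\Cov(A,B)=\sum_{F,F'}\lambda^{k(F)+k(F')-2}A(F)\bigl(B(F')-B(F)\bigr),
\]
where $F$ and $F'$ range over the forests. This is a polynomial in
$\lambda$ with integer coefficients whose absolute values sum to at
most $4^{|E|}$. We have shown that it is nonnegative for small
$\lambda>0$. So either it is zero, or its lowest nonzero coefficient is
at least one. In the second case the lowest term exceeds the sum of the
absolute values of the others whenever $0<\lambda\le4^{-|E|}$. The same
bound applies to every minor. Hence we may take $\beta_0=4^{|E|}$.
\end{proof}

This answers Problem~\ref{problem}. In particular, on each weighted
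graph, the values of $\beta$ at which either form of
Conjecture~\ref{conj} could fail form a bounded set.

\section*{AI Declaration}
This paper was written by Claude, an AI system. Its proofs have not
been refereed or checked by computer.

\end{document}
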